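\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{theorem}
{\theorembodyfont{\rm}
  \newtheorem{defi}{Definition}[section]
  \newtheorem{exa}[defi]{Example}
  \newtheorem{exas}[defi]{Examples}
}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\para}{\par\vspace{1ex}\refstepcounter{defi}\textbf{\thedefi}\, }
\newenvironment{proof}{\begin{trivlist}\item{\sl Proof:}}{{}\hfill$\square$\end{trivlist}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\soc}{\mathop{\mathrm{soc}}}
\newcommand{\rad}{\mathop{\mathrm{rad}}}
\newcommand{\T}{{\mathrm T}}
\newcommand{\oa}{{\overline\alpha}}
\let\phi=\varphi

\begin{document}
\title{Distant graphs and Jordan isomorphisms\\ of rings with essential socle}
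\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a semiprime ring with essential socle such that no minimal ideal is a field, and let $R'$ be an arbitrary ring. We show that every isomorphism between connected components of the distant graphs of $R$ and $R'$ is composed of projectivities and the mapping induced by a Jordan isomorphism $R\to R'$. The underlying geometric theorem also describes the bijections that preserve complementarity of subspaces in arbitrary Banach spaces. In contrast, there are simple regular rings of every characteristic whose distant graph is the Rado graph.
\end{abstract}

\section{Introduction}

\para
The \emph{projective line} $\PP(R)$ over a ring $R$ is the vertex set of the \emph{distant graph} of $R$ (see \ref{para:line}). Every \emph{Jordan isomorphism} $\alpha:R\to R'$ induces an isomorphism $\oa$ between connected components of the distant graphs of $R$ and $R'$ \cite{bh-jordan}. Further isomorphisms are given by projectivities. The converse problem is to decide for which rings all isomorphisms arise in this way. It was taken up by \textsc{A.~Blunck} and \textsc{H.~Havlicek} \cite{bh-distant}, who pointed out that the converse fails in general for fields and for rings with non-zero Jacobson radical. Building on a theorem of \textsc{W.-L.~Chow} \cite{chow}, they proved it when both rings are finite products of matrix rings of size at least two over fields.

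Beyond the Artinian case, the question has been studied in terms of bijections that preserve complementarity of subspaces. For the full endomorphism rings of infinite-dimensional vector spaces it was left open in \cite{bh-compl} and answered by \textsc{L.~Plevnik} \cite{plevnik}; see also the account in \cite{pankov}. \textsc{L.~Plevnik} and \textsc{P.~\v Semrl} \cite{ps} determined the pairs of bijections that preserve complementarity of closed subspaces of a separable Hilbert space. An affine counterpart for matrices and Hilbert space operators can be found in \cite{hs}.

\para
Here the problem is solved for all semiprime rings $R$ with essential socle. If no minimal ideal of $R$ is a field, then the converse holds (Theorem \ref{thm:main}). Minimal ideals that are fields have to be excluded, as is already apparent from the finite products treated in \cite{bh-distant}. Our class contains the rings mentioned above, every primitive ring with a minimal one-sided ideal that is not a field, and arbitrary direct products of such rings. No condition is imposed on the second ring $R'$. So the distant graph determines $R$, up to Jordan isomorphism, among \emph{all} rings.

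Two difficulties arise in this generality. When the points of $\PP(R)$ are represented by subspaces, only some subspaces occur, and complementary subspaces need not represent distant points. We therefore use nothing but perturbations of rank one, and we transport the information that they provide along walks in the graph. Secondly, the socle of $R'$ has to be found from the graph alone.

We do not obtain a classification for rings with zero socle. Example \ref{exa:rado} shows that the conclusion of our theorem can fail for them, even for simple rings.

\para
In Section \ref{se:split} we introduce \emph{splitting graphs}. Section \ref{se:iso} shows that their isomorphisms are induced by semilinear bijections (Theorem \ref{thm:geo}), with an application to Banach spaces (Corollary \ref{cor:banach}). Its starting point, Proposition \ref{prop:pencil}, extends the description of adjacency in \cite[Theorem 3.2]{bh-compl}. The use of stars and tops goes back to \cite{chow} and, in infinite dimension, also occurs in \cite{plevnik}. Section \ref{se:rings} contains the results on rings, and Section \ref{se:exa} the examples.

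\section{Splitting graphs}\label{se:split}

\para\label{para:dual}
Rings are associative with $1\neq0$, and fields need not be commutative. A \emph{dual system} consists of a non-empty set $I$ and, for each $i\in I$, a left vector space $V_i$ over a field $K_i$ together with a subspace $\Lambda_i$ of its dual that separates the vectors of $V_i$. We put $V=\bigoplus V_i$ and $\Lambda=\bigoplus\Lambda_i$. By a \emph{subspace} of $V$ we always mean a sum $X=\bigoplus X_i$ of subspaces $X_i\le V_i$. Annihilators $X^\perp\le\Lambda$ are formed componentwise, and $X$ is \emph{closed} if $X=X^{\perp\perp}$.

An \emph{atom of index $i$} is a one-dimensional subspace of $V_i$. A \emph{hyperplane of index $i$} is the annihilator in $V$ of a one-dimensional subspace of $\Lambda_i$. Atoms and hyperplanes are called \emph{elements}, and $\Omega$ denotes the set of all elements. An atom $a$ and a hyperplane $h$ are \emph{opposite} if $a\not\le h$. A subspace $X$ is \emph{incident} with the atoms $a\le X$ and with the hyperplanes $h\ge X$. We write $\Omega_X$ for the set of elements that are \emph{not} incident with $X$. If $X$ is closed and $h\in\Omega_X$ is a hyperplane of index $i$, then $X\cap h$ is a \emph{facet of $X$ of index $i$}.

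The following facts are standard \cite[Chapter IV]{jac}. A closed subspace is the intersection of the hyperplanes containing it, and its sum with an atom is closed. The mapping $\perp$ is a bijection between the closed subspaces of $V$ and those of $\Lambda$. It reverses inclusions and preserves finite relative dimensions. Any two atoms of the same index have a common opposite hyperplane. If $a\ne b$ are atoms, then some hyperplane contains $a$ but not $b$.

\para
Subspaces $X,W$ form a \emph{splitting} if $V=X\oplus W$ and $\Lambda=X^\perp\oplus W^\perp$. In this case both are closed, and no element is incident with both.

Let $M\le N$ be closed subspaces that differ in just one component $i$, with $\dim N_i/M_i=2$. The \emph{pencil} $[M,N]$ is the set of all subspaces strictly between $M$ and $N$. It has at least three members, and all are closed. Distinct members $X,Y$ of a pencil are called \emph{adjacent}, in symbols $X\sim Y$. They satisfy $X\cap Y=M$ and $X+Y=N$.

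\begin{lem}\label{lem:pencil}
Let $X,W$ form a splitting and let $X\in[M,N]$. Then $a:=N\cap W$ is an atom and $h:=M+W$ is a hyperplane. Every member of $[M,N]$ forms a splitting with $W$, with the single exception of $M+a=N\cap h$.
\end{lem}
\begin{proof}
From $V=X\oplus W$ we get $N=X\oplus a$, so $a$ is an atom. Dually, $M^\perp\cap W^\perp$ is an atom of $\Lambda$. Its annihilator contains $M+W$, which has codimension one, and so it equals $h$. The modular law gives $M+a=N\cap h$, and this member meets $W$. Any other member $Y$ satisfies $N=Y\oplus a$, whence $V=Y\oplus W$. The dual argument yields $\Lambda=Y^\perp\oplus W^\perp$.
\end{proof}

\begin{defi}
A \emph{splitting graph} is a connected graph with at least one edge, whose vertices are subspaces of $V$, such that the following hold:
\begin{itemize}
\item[(S1)] The ends of each edge form a splitting.
\item[(S2)] If $\{X,W\}$ is an edge, $Y\sim X$, and $V=Y\oplus W$, then $Y$ is a vertex and $\{Y,W\}$ is an edge.
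\item[(S3)] $\dim X_i\ge2$ for all vertices $X$ and all $i\in I$.
\end{itemize}
The ends of an edge are called \emph{neighbours}, and $D(X)$ is the set of neighbours of $X$. The word ``adjacent'' always refers to $\sim$.
\end{defi}

By (S1) and (S3), also $\dim V_i/X_i\ge2$ for every vertex $X$. Replacing each vertex by its annihilator gives a splitting graph in $\Lambda$, as follows from Lemma \ref{lem:pencil}. Hence we may argue by duality. Note also that (S3) has the following consequence: for a vertex $W$, an atom $a\le W$ and any $i\in I$, some facet of $W$ of index $i$ contains $a$.

\begin{lem}\label{lem:moves}
In every splitting graph the following statements are true.
\begin{enumerate}
\item Let $W\in D(X)\cap D(Y)$, where possibly $X=Y$, and let $\omega\in\Omega_X\cap\Omega_Y$. Then some common neighbour of $X$ and $Y$ is incident with $\omega$ and is equal or adjacent to $W$.
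\item If $W_1,W_2$ have a common neighbour and $\omega\in\Omega$, then they have a common neighbour that is not incident with $\omega$.
\item A closed subspace $Y$ adjacent to a vertex $X$ is a vertex, and $X,Y$ have a common neighbour.
\item Two elements of $\Omega_Z$ are incident with one and the same neighbour of the vertex $Z$, unless they are opposite, or distinct atoms $a,b$ with $Z+a=Z+b$, or distinct hyperplanes $g,h$ with $Z\cap g=Z\cap h$.
\item Two elements are incident with a common vertex if and only if they are not opposite.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By duality we may assume that $\omega=a$ is an atom, and clearly also that $a\not\le W$. The atoms $b:=(X+a)\cap W$ and $c:=(Y+a)\cap W$ have the index of $a$. Let $M$ be any facet of $W$ containing neither of them. If $a\le M+X$, then $b\le(M+X)\cap W=M$, which is false. Likewise $a\not\le M+Y$. By Lemma \ref{lem:pencil} and (S2), the member $M+a$ of $[M,W+a]$ is a neighbour of $X$ and $Y$.

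(b) Let $X$ be a common neighbour. We may assume that $\omega=K_iv$ is an atom of $X$. Choose a facet $M$ of $X$ with $v\notin M$. The hyperplanes $M+W_1$ and $M+W_2$ meet $X$ in $M$. As $\dim V_i/M_i\ge3$, they have a common vector $z\in V_i\setminus M$, and then $z\notin X$. So $Y:=M+K_i(v+z)$ is adjacent to $X$, does not contain $v$, and lies in neither hyperplane. Lemma \ref{lem:pencil} and (S2) show that $Y$ has the required properties.

(c) Let $Z$ be a third member of the pencil through $X$ and $Y$. By (a), some $W\in D(X)$ contains an atom of $Z$ outside $X$. Then $Z$ is the exception in Lemma \ref{lem:pencil}, so $Y\in D(W)$.

(d) Let $\omega_1,\omega_2\in\Omega_Z$ be elements to which none of the exceptions applies. By (a), some $W\in D(Z)$ is incident with $\omega_1$. We may assume that $\omega_2=a$ is an atom outside $W$. Put $b:=(Z+a)\cap W$. If $\omega_1$ is an atom, then $\omega_1\ne b$, and we choose a facet $M$ of $W$ containing $\omega_1$ but not $b$. If $\omega_1$ is a hyperplane, then it contains $W+a$, and we take any facet $M$ of $W$ not containing $b$. As in (a), $M+a\in D(Z)$. This vertex is incident with both elements.

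(e) Opposite elements cannot be incident with one subspace. Let $\omega_1,\omega_2$ be not opposite. By (a), there is a vertex $W$ incident with $\omega_1$. Again we may assume that $\omega_2=a$ is an atom outside $W$. Choose a facet $M$ of $W$ with the index of $a$, subject to $\omega_1\le M$ if $\omega_1$ is an atom. Then $M+a$ is incident with both elements, and it is a vertex by (c).
\end{proof}

\begin{lem}\label{lem:sep}
Let $W$ be a vertex of a splitting graph.
\begin{enumerate}
\item If an element is incident with $W$ and $P$ is a pencil through $W$, then this element is incident either with all members of $P$ or with $W$ alone.
\item If two distinct elements are incident with $W$, then there is a pencil through $W$ such that exactly one of them is incident with all its members.
\end{enumerate}
\end{lem}
\begin{proof}
Two distinct members of $P=[M,N]$ meet in $M$ and span $N$. This gives (a). It also shows that the first alternative means $a\le M$ for an atom $a$, and $N\le h$ for a hyperplane $h$.

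For two atoms, choose a facet $M$ of $W$ containing just one of them. The case of two hyperplanes is dual. For an atom $a$ and a hyperplane $h$, take a facet $M\ge a$ with the index of $h$, and put $N:=W+b$ with an atom $b\not\le h$.
\end{proof}

\section{Isomorphisms of splitting graphs}\label{se:iso}

\begin{prop}\label{prop:pencil}
Three distinct vertices $X,Y,Z$ of a splitting graph lie in a pencil if and only if
\begin{equation}\label{eq:coll}
D(Z)\subseteq D(X)\cup D(Y).
\end{equation}
\end{prop}
\begin{proof}
Members of a pencil satisfy (\ref{eq:coll}) by Lemma \ref{lem:pencil} and (S2). Conversely, assume (\ref{eq:coll}). Let $\omega_1,\omega_2\in\Omega_Z$ be incident with $X$ and $Y$, respectively. A vertex incident with both would be a neighbour of neither $X$ nor $Y$. So the pair $\omega_1,\omega_2$ is one of the exceptions in Lemma \ref{lem:moves}~(d).

Suppose first that $X\not\le Z$ and $Y\not\le Z$. For all atoms $a\le X$ and $b\le Y$ outside $Z$ we obtain $a\ne b$ and $Z+a=Z+b$. Hence this sum $N$ does not depend on $a$ and $b$, we have $X,Y\le N$, and $X\cap Y\le Z$. If $Z\le X$, then $X=N$ and $Y=X\cap Y\le Z$, a contradiction. Thus $Z\not\le X$, and similarly $Z\not\le Y$. The dual argument now gives a facet $M$ of $Z$ with $M\le X,Y$. So $X,Y,Z$ lie strictly between $M$ and $N$. If $M$ and $N$ differed in two components, there would be only two such subspaces. Therefore $[M,N]$ is a pencil.

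The case $Z\not\le X$ and $Z\not\le Y$ is dual. Up to interchanging $X$ and $Y$, there remains the possibility $Y<Z<X$. Choose an atom $a\le X$ outside $Z$. Since $(Y+a)\cap Z=Y$, some hyperplane $h\ge Y+a$ does not contain $Z$. The pair $a,h$ is not among the exceptions, so this case does not occur.
\end{proof}

\para\label{para:cliques}
Fix a vertex $X$. To each $Y\sim X$ we assign the pair $(X\cap Y,X+Y)$. Two distinct vertices $Y,Y'\sim X$ are adjacent if and only if their pairs have a common entry. Indeed, a common entry clearly forces adjacency. Conversely, if $Y\sim Y'$ and $X\cap Y\ne X\cap Y'$, then these two facets span $X$, so that $X+Y=Y+Y'=X+Y'$.

Consequently every set of mutually adjacent vertices containing $X$ lies in one of the following:
\begin{itemize}
\item a \emph{top}, consisting of $X$ and all $Y\sim X$ with a given sum $X+Y=N$;
\item a \emph{star}, consisting of $X$ and all $Y\sim X$ with a given intersection $X\cap Y=M$.
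\end{itemize}
As $\dim X_i\ge2$ and $\dim V_i/X_i\ge2$, no top or star is a pencil, and none is contained in another. So they are exactly the maximal sets of mutually adjacent vertices containing $X$.

For $\omega\in\Omega_X$ we put
\[
G_X(\omega):=\{Y\mid Y\sim X\mbox{ and $Y$ is incident with }\omega\}.
\]

\begin{lem}\label{lem:germ}
Let $X$ be a vertex of a splitting graph.
\begin{enumerate}
\item The sets $G_X(\omega)$ are precisely the sets $Q\setminus D(W)$, where $Q$ is a top or star through $X$ and $W\in D(X)$.
\item A neighbour $W$ of $X$ is incident with $\omega\in\Omega_X$ if and only if $G_X(\omega)\cap D(W)=\emptyset$.
\item The mapping $\omega\mapsto G_X(\omega)$ is injective on $\Omega_X$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma \ref{lem:pencil}, $Q\setminus D(W)$ equals $G_X(N\cap W)$ for the top given by $N$, and $G_X(M+W)$ for the star given by $M$. Every $\omega\in\Omega_X$ arises in this way by Lemma \ref{lem:moves}~(a).

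(b) Neighbours have no incident element in common, which gives one implication. For the other, let $\omega=a$ be an atom outside $W$. Then $b:=(X+a)\cap W$ differs from $a$. Take a hyperplane $h$ containing $a$ but not $b$. The subspace $(X+a)\cap h$ belongs to $G_X(a)$ and, by Lemma \ref{lem:pencil}, to $D(W)$. Hyperplanes are treated dually.

(c) Suppose that $\omega_1\ne\omega_2$ give the same set. By (b), they are incident with the same neighbours of $X$. Let $W$ be such a neighbour, and choose a pencil through $W$ as in Lemma \ref{lem:sep}~(b). By Lemma \ref{lem:pencil}, this pencil contains a neighbour of $X$ other than $W$. It is incident with exactly one of $\omega_1,\omega_2$, a contradiction.
\end{proof}

We can now recover the dual system from the graph. Primes refer to a second dual system.

\begin{thm}\label{thm:geo}
Let $\phi:\Gamma\to\Gamma'$ be an isomorphism of splitting graphs. Then there is a bijection $I\to I':i\mapsto i'$ such that for each $i\in I$ one of the following holds:
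\begin{enumerate}
\item There is a semilinear bijection $s:V_i\to V'_{i'}$ with $(X^\phi)_{i'}=(X_i)^s$ for all vertices $X$.
\item There is a semilinear bijection $s:\Lambda_i\to V'_{i'}$, relative to an antiisomorphism of fields, with $(X^\phi)_{i'}=(X_i^\perp)^s$ for all vertices $X$.
\end{enumerate}
In both cases $s$ and $s^{-1}$ take closed subspaces of codimension one to closed subspaces.
\end{thm}
\begin{proof}
By Proposition \ref{prop:pencil}, $\phi$ and $\phi^{-1}$ preserve adjacency and pencils. So \ref{para:cliques} and Lemma \ref{lem:germ} yield for each vertex $X$ a bijection $f_X:\Omega_X\to\Omega'_{X^\phi}$, defined by
\[
G_X(\omega)^\phi=G_{X^\phi}\big(f_X(\omega)\big).
\]
By Lemma \ref{lem:germ}~(b), for $W\in D(X)$ and $\omega\in\Omega_X$ we have
\begin{equation}\label{eq:inc}
\omega\mbox{ is incident with }W\iff f_X(\omega)\mbox{ is incident with }W^\phi.
\end{equation}

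(i) \emph{If $X,Y$ have a common neighbour, then $f_X$ and $f_Y$ agree on $\Omega_X\cap\Omega_Y$.}
Given $\omega$ in this set, choose a common neighbour $W$ incident with $\omega$ (Lemma \ref{lem:moves}~(a)). Both $f_X(\omega)$ and $f_Y(\omega)$ are incident with $W^\phi$. Let $P$ be a pencil through $W$. It contains a vertex $W_1\in D(X)$ other than $W$. Apply (\ref{eq:inc}) to $W_1$ and use Lemma \ref{lem:sep}~(a). It follows that $\omega$ is incident with all members of $P$ if and only if $f_X(\omega)$ is incident with all members of $P^\phi$. The same holds for $f_Y(\omega)$. As $P^\phi$ ranges over all pencils through $W^\phi$, Lemma \ref{lem:sep}~(b) gives $f_X(\omega)=f_Y(\omega)$.

(ii) \emph{There is a bijection $f:\Omega\to\Omega'$ such that, for every vertex $X$, an element $\omega$ is incident with $X$ if and only if $f(\omega)$ is incident with $X^\phi$.}
Let $\mathcal X$ be the set of vertices that can be reached from a fixed vertex by a walk of even length. Let $\omega\in\Omega$. By Lemma \ref{lem:moves}~(b), $\omega\in\Omega_X$ for some $X\in\mathcal X$. Any two such vertices are the ends of a walk
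\[
X_0,W_1,X_1,W_2,\ldots,W_m,X_m.
\]
By Lemma \ref{lem:moves}~(b) again, we can replace $X_1,\ldots,X_{m-1}$ by vertices that are not incident with $\omega$. Now (i) shows that $f(\omega):=f_X(\omega)$ does not depend on the choice of $X$. The same construction for $\phi^{-1}$ and $\mathcal X^\phi$ yields the inverse of $f$.

If $X\in\mathcal X$, then $f$ maps $\Omega_X$ onto $\Omega'_{X^\phi}$, which proves the claim for $X$. Any other vertex $W$ is a neighbour of some $X\in\mathcal X$. The elements incident with $W$ lie in $\Omega_X$, and those incident with $W^\phi$ lie in $\Omega'_{X^\phi}$. So the claim for $W$ follows from (\ref{eq:inc}).

(iii) By (ii) and Lemma \ref{lem:moves}~(e), $f$ preserves opposition in both directions. Consider the graph on $\Omega$ formed by the opposite pairs. Its connected components are the sets of elements of a fixed index, and each is bipartite with the atoms on one side. So $f$ determines a bijection $i\mapsto i'$. Moreover, for each $i$ it maps either the atoms or the hyperplanes of index $i$ onto the atoms of index $i'$.

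Assume the former. An atom lies in the sum of two given atoms if and only if it lies in every hyperplane containing them. Hence $f$ restricts to a collineation between the projective spaces on $V_i$ and $V'_{i'}$. As $\dim V_i\ge4$, the fundamental theorem of projective geometry \cite[III.1]{baer} shows that this collineation is induced by a semilinear bijection $s$. Since $f$ preserves opposition, $s$ induces the bijection $f$ on hyperplanes. A subspace is the sum of its atoms, so (ii) gives $(X^\phi)_{i'}=(X_i)^s$. This is case (a). In the latter case we first replace $\Gamma$ by its dual and obtain (b).
\end{proof}

For a Banach space $E$ let $\Gamma(E)$ be the following graph. Its vertices are the complemented closed subspaces of dimension and codimension at least two, and its edges are the complementary pairs.

\begin{cor}\label{cor:banach}
Let $E,F$ be infinite-dimensional Banach spaces, both real or both complex. On each connected component of $\Gamma(E)$, an isomorphism $\Gamma(E)\to\Gamma(F)$ is given either by $X\mapsto X^s$ or by $X\mapsto(X^\perp)^s$. Here $s$ is a bounded linear or conjugate-linear bijection $E\to F$ or $E^*\to F$, respectively. The second form can occur only if $E$ is reflexive.
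\end{cor}
\begin{proof}
The components are splitting graphs for the dual system formed by $E$ and its topological dual $E^*$. Let $s$ be given by Theorem \ref{thm:geo}. In both cases $s^{-1}$ takes closed hyperplanes of $F$ to norm-closed hyperplanes. A semilinear bijection of infinite-dimensional complex normed spaces with this property is linear or conjugate-linear \cite{km,fl}. In the real case linearity is automatic. For each $\lambda\in F^*$, the composite of $s$ and $\lambda$ has closed kernel and is thus continuous. By the closed graph theorem, $s$ is bounded. In case (b) it follows that every norm-closed hyperplane of $E^*$ is weak$^*$-closed, so $E$ is reflexive.
\end{proof}

\section{Projective lines over rings}\label{se:rings}

\para\label{para:line}
The \emph{points} of $\PP(R)$ are the submodules $R(a,b)$ of the left module $R^2$ for which $(a,b)$ occurs as a row of a matrix in $\GL_2(R)$. Two points $p,q$ are \emph{distant} if $R^2=p\oplus q$. These pairs are the edges of the \emph{distant graph}. The group $\GL_2(R)$ acts on this graph by \emph{projectivities}, and it is transitive on triples of mutually distant points. The neighbours of $R(1,0)$ are the points $R(t,1)$, those of $R(0,1)$ are the points $R(1,t)$, and $R(c,1)$ is distant from $R(1,t)$ exactly when $1-ct$ is a unit.

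Let $C$ denote the connected component of $R(1,0)$ and put
\[
E(t):=\begin{pmatrix}t&1\\-1&0\end{pmatrix}\quad\mbox{for }t\in R.
\]
Then $C$ consists of all points $R(1,0)E(t_1)\cdots E(t_n)$ with $n\ge0$ \cite[Theorem 3.2]{bh-comp}. A \emph{Jordan isomorphism} is an additive bijection $\alpha:R\to R'$ with $1^\alpha=1$ and $(aba)^\alpha=a^\alpha b^\alpha a^\alpha$ for all $a,b\in R$. For each such $\alpha$, the rule
\begin{equation}\label{eq:oa}
\oa:R(1,0)E(t_1)\cdots E(t_n)\mapsto R'(1,0)E(t_1^\alpha)\cdots E(t_n^\alpha)
\end{equation}
is a well defined isomorphism of $C$ onto the component $C'$ of $R'(1,0)$; see \cite[4.4, 4.6, 4.8]{bh-jordan}.

\para\label{para:thick}
We call $R$ \emph{thick} if it is semiprime, its socle $\soc R$ is essential, and no minimal ideal of $R$ is a field. For a semiprime ring, the socle is essential precisely when its annihilator is zero; the left and right annihilators coincide.

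We need the structure of the socle of a thick ring \cite[Chapter IV]{jac}. It is a direct sum of minimal ideals $S_i=Re_iR$, $i\in I$, where $e_i$ is an idempotent and $K_i:=e_iRe_i$ is a field. Multiplication is a non-degenerate pairing of $U_i:=e_iR$ and $\widehat U_i:=Re_i$ with values in $K_i$. The ring $R$ acts faithfully from the right on $\bigoplus U_i$. The ideal $S_i$ annihilates $U_j$ for $j\ne i$, and it induces on $U_i$ all mappings $u\mapsto(u\lambda)v$ with $\lambda\in\widehat U_i$ and $v\in U_i$. As $S_i$ is not a field, $\dim U_i\ge2$.

Let $V_i:=U_i^2$ consist of rows and $\Lambda_i:=\widehat U_i^2$ of columns. This is a dual system on which $\GL_2(R)$ acts. To a point $p=R(a,b)$ we assign the subspace $X(p)$ with components
\[
X(p)_i:=e_ip=\{(ua,ub)\mid u\in U_i\}.
\]

\begin{lem}\label{lem:model}
If $R$ is thick, then $p\mapsto X(p)$ is injective and turns $C$ into a splitting graph.
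\end{lem}
\begin{proof}
Suppose that $X(p)=X(q)$, and let $\pi$ be a projection of $R^2$ with kernel $q$. Then $\soc R$ annihilates $p^\pi$, whence $p\le q$. By symmetry, $p=q$.

Conditions (S1)--(S3) are invariant under $\GL_2(R)$. So it suffices to check them at the edge formed by $X:=X(R(0,1))$ and $W:=X(R(1,0))$. There (S1) and (S3) are clear. Let $Y\sim X$ be a complement of $W$ that differs from $X$ in component $i$. Then $Y_i=\{(u^\tau,u)\mid u\in U_i\}$ with a linear mapping $\tau$ of rank one. Since $X\cap Y$ is a facet of $X$, the kernel of $\tau$ is the annihilator of some $\lambda\in\widehat U_i$. So $\tau$ is induced by some $t\in S_i$, and $Y=X(R(t,1))$. This point is distant from $R(1,0)$, which proves (S2).
\end{proof}

The next result allows us to dispense with any hypothesis on the second ring.

\begin{prop}\label{prop:recog}
Let $R$ be any ring. If $C$ is isomorphic to a splitting graph, then $R$ is thick.
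\end{prop}
\begin{proof}
We transfer pencils and adjacency to $C$. By Proposition \ref{prop:pencil}, they are described by (\ref{eq:coll}), and so they are preserved by all projectivities that leave $C$ invariant. These projectivities act transitively on $C$.

(i) \emph{For each $c\ne0$ there is a $t\in R$ such that $R(1,t)\sim R(1,0)$ and $1-ct$ is not a unit.}
In a splitting graph, let $X\ne Z$ have a common neighbour $W$. Both are complements of $W$, so $X$ contains an atom outside $Z$. This atom is not in $W$. By Lemma \ref{lem:moves}~(a), it lies in a neighbour of $Z$ adjacent to $W$, and that vertex is not a neighbour of $X$. Apply this to $X=R(c,1)$, $Z=R(0,1)$ and $W=R(1,0)$.

In particular, $\rad R=0$, and so $R$ is semiprime.

(ii) Let $(M_j)$ represent the isomorphism classes of simple right $R$-modules. For $p=R(a,b)$ put $M_jp:=\{(ua,ub)\mid u\in M_j\}$. Distant points give complementary subgroups of $M_j^2$. We claim:

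\emph{If $p\sim q$, then $M_kp\ne M_kq$ for exactly one $k$. If moreover $q=R(0,1)$ and $p=R(a,b)$, then $a\in\soc R$, and $a$ annihilates all $M_j$ with $j\ne k$.}

We may assume that $q=R(0,1)$. Let $r=R(c,d)$ be a third member of the pencil through $p$ and $q$. By Lemma \ref{lem:moves}~(c), $p$ and $q$ have a common complement. Hence $p\not\le q$, which means $a\ne0$. Likewise $c\ne0$. Since $\rad R=0$, we can fix $k$ and $v\in M_k$ with $vc\ne0$.

Let $u\in M_j$ satisfy $ua\ne0$. Suppose that $j\ne k$, or that $j=k$ and $ua,vc$ are independent over $\End(M_k)$. The density theorem then gives a $t\in R$ with $uat=ub$ and $vct=vd$. So $M_jR(1,t)$ meets $M_jp$, and $M_kR(1,t)$ meets $M_kr$, in non-zero vectors. The neighbour $R(1,t)$ of $q$ is thus distant from neither $p$ nor $r$, contrary to (\ref{eq:coll}).

Therefore $a$ annihilates $M_j$ for $j\ne k$, and $M_ka$ is one-dimensional over $\End(M_k)$. For $j\ne k$ we have $M_jp\le M_jq$, and equality holds because there is a common complement. Clearly $M_kp\ne M_kq$. Finally, fix $u\in M_k$ with $ua\ne0$. The homomorphism $aR\to M_k:x\mapsto ux$ is injective, since an element of its kernel annihilates all simple modules. So $aR$ is a minimal right ideal, and the claim is proved.

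(iii) Interchanging the two coordinates in (ii) shows that the element $t$ in (i) lies in $\soc R$. Since $ct\ne0$, no $c\ne0$ annihilates the socle.

(iv) Suppose that a minimal ideal $K$ is a field, with identity $e$. Then $e$ is central and $R=K\times R_0$, where $R_0$ may be zero. Points and the distant relation split accordingly. Three distinct points of $C$ with the same $R_0$-component satisfy (\ref{eq:coll}). This applies to $q=R(0,1)$, $p=R(e,1)$ and $R(e,1-e)$; the last point is in $C$, being distant from $R(1,e)$. So $p\sim q$, and the index $k$ of (ii) is given by $M_k\cong K$.

Let $r=R(a,b)$ be adjacent to both $p$ and $q$. If $r$ differed from $q$ at some $j\ne k$, then it would differ from $p$ at both $j$ and $k$, contradicting (ii). Hence $a$ annihilates all $M_j$ with $j\neq k$, and so $a(1-e)=0$. The $R_0$-component of $r$ is thus contained in that of $q$. As $r$ and $q$ have a common complement, these components are equal. Consequently $r$ lies in the pencil through $p$ and $q$. This pencil is then a maximal set of mutually adjacent vertices, which is impossible by \ref{para:cliques}.
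\end{proof}

We come to the main result.

\begin{thm}\label{thm:main}
Let $R$ be a thick ring and let $R'$ be an arbitrary ring. A mapping $\phi:C\to\PP(R')$ is an isomorphism of $C$ onto a connected component of the distant graph of $R'$ if and only if
\[
p^\phi=p^\oa\cdot A\quad\mbox{for all }p\in C,
\]
where $\alpha:R\to R'$ is a Jordan isomorphism and $A\in\GL_2(R')$. If $R$ is primitive, then the mapping $\alpha$ obtained from $\phi$ is an isomorphism or an antiisomorphism of rings.
\end{thm}
\begin{proof}
The condition is sufficient by \ref{para:line}. Conversely, let $\phi$ be such an isomorphism. After applying a projectivity, we may assume that it takes $R(1,0)$, $R(0,1)$, $R(1,1)$ to $R'(1,0)$, $R'(0,1)$, $R'(1,1)$. Its image is then $C'$. Restricting $\phi$ to the neighbours of $R(1,0)$ gives a bijection $\alpha:R\to R'$ with
\[
R(t,1)^\phi=R'(t^\alpha,1),\qquad 1^\alpha=1.
\]
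By Lemma \ref{lem:model} and Proposition \ref{prop:recog}, $R'$ is thick. So Theorem \ref{thm:geo} applies to the splitting graphs $C$ and $C'$. Fix $i\in I$, and let $s$ be the semilinear bijection given there.

In case (a), $s$ takes $U_i\times0$, $0\times U_i$ and the diagonal to the corresponding subspaces of $V'_{i'}$. Hence $(x,y)^s=(x^\sigma,y^\sigma)$ with an additive bijection $\sigma:U_i\to U'_{i'}$. Evaluating at $X(R(t,1))_i=\{(ut,u)\mid u\in U_i\}$ gives
\begin{equation}\label{eq:hom}
(ut)^\sigma=u^\sigma t^\alpha\quad\mbox{for all }u\in U_i,\ t\in R.
\end{equation}
It follows that $(vE(t))^s=v^sE(t^\alpha)$ for all $v\in V_i$.

In case (b) we use that $X(R(1,0))_i^\perp$ consists of the columns $(0,\mu)^\T$, and $X(R(t,1))_i^\perp$ of the columns $(\lambda,-t\lambda)^\T$. The three normalized points force $s$ to have the form $(\lambda,\mu)^\T\mapsto(-\mu^\sigma,\lambda^\sigma)$ with an additive bijection $\sigma:\widehat U_i\to U'_{i'}$. Evaluating at $R(t,1)$ now gives
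\begin{equation}\label{eq:anti}
(t\lambda)^\sigma=\lambda^\sigma t^\alpha\quad\mbox{for all }\lambda\in\widehat U_i,\ t\in R.
\end{equation}
For $\xi=(\lambda,\mu)^\T$ we have $E(t)^{-1}\xi=(-\mu,\lambda+t\mu)^\T$, and therefore
\[
\big(E(t)^{-1}\xi\big)^s=(-\lambda^\sigma-\mu^\sigma t^\alpha,\,-\mu^\sigma)=\xi^sE(t^\alpha).
\]

By (\ref{eq:hom}) and (\ref{eq:anti}), $\alpha$ followed by the action on any $U'_{i'}$ is a homomorphism or an antihomomorphism. Since $R'$ acts faithfully on the sum of these modules, $\alpha$ is a Jordan isomorphism. If $R$ is primitive, then $I$ has a single element, and so $\alpha$ is an isomorphism or an antiisomorphism.

Finally, $(XE(t))^\perp=E(t)^{-1}X^\perp$ for every subspace $X$. So in both cases the points $(pE(t))^\phi$ and $p^\phi E(t^\alpha)$ have the same component of index $i'$, for all $p\in C$ and $t\in R$. This holds for every $i$, whence they are equal by Lemma \ref{lem:model}. Induction on $n$ in (\ref{eq:oa}) yields $\phi=\oa$.
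\end{proof}

\para
The group $\GL_2(R)$ permutes the connected components of $\PP(R)$ transitively. So Theorem \ref{thm:main} also determines all isomorphisms between the entire distant graphs: they consist of a bijection between the sets of components and, for each component, a mapping as in the theorem preceded by a projectivity. In particular, \emph{a ring whose distant graph is isomorphic to that of a thick ring $R$ is Jordan isomorphic to $R$.}

\section{Examples}\label{se:exa}

\begin{exas}
\begin{enumerate}
\item Let $E$ be a Banach space of dimension at least two. Every unital algebra of bounded operators on $E$ that contains all bounded operators of finite rank is primitive and thick. This includes the algebra of all bounded operators and the Toeplitz algebra.
\item The algebra generated over a commutative field by $x,y$ with the single relation $xy=1$ is primitive with non-zero socle, and hence thick.
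\item Arbitrary direct products of thick rings are thick. So is every unital subring of a thick ring that contains its socle. Proper Jordan isomorphisms occur here: transpose in some, but not all, factors of a product of real matrix rings of size at least two.
\item The distant graph of a field is complete. So all countably infinite fields have the same distant graph, and the condition on minimal ideals cannot be omitted from Theorem \ref{thm:main}.
\end{enumerate}
\end{exas}

The last example shows that the condition on the socle cannot be omitted either.

\begin{exa}\label{exa:rado}
Let $K$ be a countably infinite commutative field. Let $R_n$ be the ring of $2^n\times2^n$ matrices over $K$, embedded in $R_{n+1}$ by $a\mapsto\mathrm{diag}(a,a)$. The union $R$ of these rings is simple and von Neumann regular, and its socle is zero. The natural mappings $\PP(R_n)\to\PP(R)$ are injective, preserve the distant relation in both directions, and exhaust $\PP(R)$.

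Let $p_1,\ldots,p_k,q_1,\ldots,q_l$ be distinct points of $\PP(R)$. For a suitable $n$ they belong to $\PP(R_n)$, and so they correspond to $m$-dimensional subspaces of $K^{2m}$, where $m=2^n$. A vector space over $K$ is not a finite union of proper subspaces. Hence each $q_j$ contains a vector outside all $p_i$, and this vector can be extended, one dimension at a time, to a common complement $w_j$ of the $p_i$. Likewise, there is a common complement $w_0$ of all the given subspaces.

Choose $r$ with $2^r>l$, put $w_j:=w_0$ for $l<j<2^r$, and write $w_j=R_n(a_j,b_j)$. Then
\[
w:=R_{n+r}\big(\mathrm{diag}(a_0,\ldots,a_{2^r-1}),\,\mathrm{diag}(b_0,\ldots,b_{2^r-1})\big)
\]
is a point. It is distant from a point of $\PP(R_n)$ exactly when all $w_j$ are. So $w$ is distant from every $p_i$ and from no $q_j$. It also differs from every $q_j$, because $w_0$ does.

A countable graph with this extension property is isomorphic to the Rado graph \cite{cam}. Thus the distant graph of $R$ does not depend on $K$, and it does not even determine the characteristic of $R$.
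\end{exa}

\end{document}
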